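# Double crystals of matrices outside type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Leeuwen's decomposition theorem derives Knuth correspondences from two commuting families of local crystal operations on matrices. We determine how far it extends to other types, when the horizontal operations are those of a tensor product of crystals. For all symplectic and orthogonal skew dual pairs we construct vertical operations on binary matrices for which the decomposition theorem holds. Each operation involves at most two adjacent rows in the symplectic case and three in the orthogonal case, where two do not suffice. The vertical graphs have the expected characters, but in general they are not highest weight crystals, and we show that this is unavoidable. Consider binary or integral matrices with $m$ rows, built from any faithful irreducible representation of a semisimple Lie algebra, other than a defining representation of type $A$. Then a vertical structure of highest weight $\mathfrak{gl}_m$-crystals, whose operations involve at most $r$ additional rows on either side, exists if and only if $m\le 2r+2$.

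## 0. Introduction.

The RSK correspondence and its dual can be understood without any insertion procedure. Binary and integral matrices carry two commuting crystal structures of type $A$, as was found in various forms by Lascoux [Las], Danilov and Koshevoy [DK], and van Leeuwen [vL]. In [vL] each operation inspects and changes only two adjacent rows or two adjacent columns. The central result there, the decomposition theorem [vL, theorem 3.1.3], says that exhausting the raising operations in either direction gives a well defined result, and that the two results together determine the matrix bijectively. That paper ends by asking whether similar double crystals exist in other types.

Skew Howe duality [How], [Has] supplies candidates, and some of its character identities have long had proofs by insertion [BS], [Ter]. For the symplectic pair, Lee [Lee] put a crystal structure on oscillating tableaux, and thereby obtained a double crystal. His operations are local in terms of a sequence of shapes; this is different from locality in the matrix, since each shape depends on all preceding rows. Heo and Kwon [HK] built a symplectic RSK correspondence on the jeu de taquin of Sheats [She], [Lec], and proposed an orthogonal analogue as a further problem. Gerber and Lecouvey [GL] obtained other types by passing to infinite rank, or to the matrices fixed by a diagram automorphism. Gerber, Guilhot and Lecouvey [GGL, remark 6.14] expressed the expectation that jeu de taquin and contraction of columns would yield a double crystal of type $C_n\times C_m$.

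In this paper we show that the question has two answers, according to what is required of the vertical operations. As in type $A$, the horizontal operations will always be those of the tensor product of the rows.

If one asks for commuting local operations, with ladders of the correct lengths, for which the decomposition theorem holds, then the answer is positive in types $B$, $C$ and $D$ (theorem 2.4.2). In type $C$ we give an explicit rule on two rows. In types $B$ and $D$ three rows are necessary and sufficient.

If one also asks that the vertical components be highest weight crystals, then the answer is negative in every other type, exceptional ones included, and no bounded enlargement of the operations repairs this. Theorem 3.1.1 determines exactly how many rows the operations must be allowed to involve. It also shows that the operations of [vL] are the only possible ones on two rows in type $A$. In particular, a double crystal acting on one or two columns at a time, as suggested by [GGL], exists in the first sense, but not in the second when $n\ge2$ and $m\ge3$.

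The negative result is obtained by studying matrices with a single unit in each row. The standard tableaux that we attach to them are familiar from Assaf's work in type $A$ [Ass], and their descent sets are related to those of [RSW] and [Jag]. The orthogonal descents of [Jag] are not defined locally, and our argument shows that they cannot be read off from the crystal components of adjacent pairs of letters.

In §1 we define matrices of arbitrary type and vertical structures on them. In §2 we construct the operations for the classical types and prove the decomposition theorem. In §3 we treat vertical structures consisting of highest weight crystals. The proofs of two lemmas are deferred to §4.

### 0.1. Notations.

We use crystals as in [Kas]. Throughout, $\mathfrak g$ is a complex semisimple Lie algebra with simple roots $\alpha_j$. Its raising and lowering operations are $e_j,f_j$, and $\varepsilon_j,\varphi_j$ are their *potentials*, the numbers of times they can be applied. A *ladder* is a maximal sequence of elements linked by one operation. The irreducible module of highest weight $\lambda$ is $V(\lambda)$, and its crystal is $B(\lambda)$. A crystal is *regular* if it is a disjoint union of such crystals; it is then determined by its character. An element is *highest* if no raising operation applies to it.

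On $x\otimes y$, the operation $f_j$ acts on $x$ if $\varphi_j(x)>\varepsilon_j(y)$, and otherwise on $y$. The operation $e_j$ acts on $y$ if $\varphi_j(x)<\varepsilon_j(y)$, and otherwise on $x$. Thus $x\otimes y$ is highest if and only if $x$ is highest and $\varepsilon_j(y)\le\langle\operatorname{wt}x,\alpha_j^\vee\rangle$ for all $j$.

For $\mathfrak{gl}_m$ we realise $B(\mu)$ by semistandard tableaux, on which crystal operations commute with jeu de taquin. The Schur functor of a partition $\nu$ is written $S_\nu$.

## 1. Crystal operations on matrices of arbitrary type.

### 1.1. Matrices and vertical structures.

Fix a faithful irreducible $\mathfrak g$-module $V$ of finite dimension $N$. Let $R_k$ be the regular crystal with the character of $\Lambda^kV$ (the *binary case*) or of $S^kV$ (the *integral case*). An element of $R_k$ is a *row* of *degree* $k$, and the single element of $R_0$ is the empty row $\emptyset$. Put $R=\bigsqcup_kR_k$.

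A *matrix* with $m$ rows is an element of $R^{\otimes m}$, and the operations $e_j,f_j$ of this tensor product are called *horizontal*. For $\mathfrak g=\mathfrak{sl}_n$ and $V=\mathbb C^n$, rows are sets or multisets, and we recover the matrices with $n$ columns and the horizontal operations of [vL].

A *horizontal morphism* is an injective partial map, defined on a union of horizontal components, that maps each of them isomorphically onto a component. In other words, it preserves the horizontal potentials and commutes with the horizontal operations.

Let $\mathfrak h$ be a reductive Lie algebra with simple roots $\gamma_i$, and let each matrix be given a *vertical weight* for $\mathfrak h$, depending only on the degrees $k_1,\ldots,k_m$ of its rows. For $\mathfrak h=\mathfrak{gl}_m$ this weight is $\sum_ik_i\delta_i$, and $\gamma_i=\delta_i-\delta_{i+1}$ for $1\le i<m$.

**1.1.1. Definition.** A *vertical structure* of type $\mathfrak h$ is a family of horizontal morphisms $E_i$, with inverses $F_i$, satisfying two conditions:

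* $E_i$ adds $\gamma_i$ to the vertical weight;
* at any matrix of vertical weight $\nu$ the potentials for $E_i$ and $F_i$ are finite, and the latter exceeds the former by $\langle\nu,\gamma_i^\vee\rangle$.

The structure is *regular* if it is a regular $\mathfrak h$-crystal. An operation *involves only* a given interval of rows if it has the form $1\otimes E\otimes1$, for a partial map $E$ on those rows. A structure of type $\mathfrak{gl}_m$ has *reach* $r$ if each $E_i$ involves only rows with numbers from $i-r$ to $i+1+r$.

The vertical operations of [vL] form a regular structure of reach $0$.

**1.1.2. Lemma.** (commutation lemma) *If $E$ is a horizontal morphism on an interval of rows, then $1\otimes E\otimes 1$ is a horizontal morphism. On $R^{\otimes m}$ the converse also holds.*

*Proof.* The factor on which a horizontal operation acts is determined by the potentials of the factors, and $E$ preserves these. For the converse, take all other rows empty. □

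### 1.2. Extending regular structures.

Given any vertical structure, the horizontally highest matrices of weight $\lambda$ form a set $\mathcal Q_\lambda$ stable under the vertical operations. The set of all matrices is then $\bigsqcup_\lambda B(\lambda)\times\mathcal Q_\lambda$, with each family of operations acting on its own factor. So a regular vertical structure gives a regular $\mathfrak g\times\mathfrak h$-crystal, and for such a structure the decomposition theorem is immediate. The difficulty lies in locality.

**1.2.1. Lemma.** *Suppose that the character of the set of matrices, for both weights together, is that of a direct sum of finite dimensional $\mathfrak g\times\mathfrak h$-modules. Let $\mathfrak l\subseteq\mathfrak h$ be the Levi subalgebra defined by a subset of the simple roots. Then every regular vertical structure of type $\mathfrak l$ extends to one of type $\mathfrak h$.*

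*Proof.* Restrict the crystal of the module to $\mathfrak g\times\mathfrak l$. The result is regular, and has the same character as the set of matrices. The two are therefore isomorphic, and we transport the missing operations along an isomorphism. □

For $\mathfrak h=\mathfrak{gl}_m$ the hypothesis always holds. Indeed, by the Cauchy identities the character is
$$\sum_\nu \operatorname{ch}(S_\nu V)\,s_{\nu^t}(t_1,\ldots,t_m)\quad\text{(binary case)},\qquad \sum_\nu \operatorname{ch}(S_\nu V)\,s_{\nu}(t_1,\ldots,t_m)\quad\text{(integral case)}.\tag{1}$$

## 2. Double crystals of classical type.

### 2.1. Normal forms.

In this section matrices are binary, $V$ is the vector representation of $\mathfrak{sp}_N$ or of $\mathfrak{so}_N$ (with $N\ge3$ in the latter case), and $n=\lfloor N/2\rfloor$. The simple roots are numbered as usual, with $\alpha_j=\epsilon_j-\epsilon_{j+1}$ for $j<n$.

The vertical weight is now $\sum_i(k_i-N/2)\delta_i$. To the roots $\gamma_i=\delta_i-\delta_{i+1}$ we add a root $\gamma_0$, in one of three ways.

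| $\mathfrak g$ | $\mathfrak h$ | $\gamma_0$ | $\langle\text{vertical weight},\gamma_0^\vee\rangle$ |
|---|---|---|---|
| $\mathfrak{sp}_{2n}$ | $\mathfrak{sp}_{2m}$ | $-2\delta_1$ | $n-k_1$ |
| $\mathfrak{so}_N$ | $\mathfrak{so}_{2m}$, $m\ge2$ | $-\delta_1-\delta_2$ | $N-k_1-k_2$ |
| $\mathfrak{so}_N$ | $\mathfrak{so}_{2m+1}$ | $-\delta_1$ | $N-2k_1$ |

In the last case matrices get an additional row $0$, which does not contribute to the vertical weight. It is taken from the spin crystal $\mathbb S=\{\pm\}^n$, which comprises both half-spin crystals if $N$ is even. Orthogonal rows can be viewed as strings of $N$ bits, since $R$ is isomorphic to $\mathbb S\otimes\mathbb S$ for even $N$, and to two copies of it for odd $N$.

Put $\varpi_k=\epsilon_1+\cdots+\epsilon_{\min(k,N-k)}$, and let $u_k$ be the unique row of degree $k$ and weight $\varpi_k$. Let $u_{\mathbb S}=(+,\ldots,+)$. For $\mathfrak g=\mathfrak{so}_{2n}$, the *mirror image* of such a row is the one of the same degree whose weight has the sign of $\epsilon_n$ changed.

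**2.1.1. Definition.** A *top matrix* is a matrix $u_{k_1}\otimes\cdots\otimes u_{k_m}$ of dominant vertical weight, preceded by $u_{\mathbb S}$ if there is a row $0$. For $\mathfrak g=\mathfrak{so}_{2n}$, the simultaneous mirror image of all its rows is also a top matrix. A *normal form* is a top matrix with $k_1\le N/2$.

So the degrees of a normal form satisfy $N/2\ge k_1\ge\cdots\ge k_m$. It follows that a normal form is determined by its horizontal weight.

We use skew Howe duality [How], [Has] in the following form.

**(H)** *The character of the set of matrices is that of the $\mathfrak g\times\mathfrak h$-module having one irreducible summand for each top matrix, whose highest weights are the horizontal and vertical weights of that matrix.*

**2.1.2. Lemma.** *In a regular vertical structure of type $\mathfrak h$, the matrices that are highest in both directions are precisely the top matrices.*

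*Proof.* By (H) it suffices to show that no other matrix has the same two weights as a top matrix. Pair horizontal weights with $n\epsilon_1+(n-1)\epsilon_2+\cdots+\epsilon_n$, or with its mirror image. Each row of a top matrix is the only row of its degree maximising this pairing, and the same holds for row $0$ in $\mathbb S$. □

The next lemma allows normal forms to be recognised locally. It is a variant of the fact that the tableaux of [KN] are defined by conditions on adjacent columns, and we prove it in §4.

**2.1.3. Lemma.** *Let $Y\otimes x$ be horizontally highest, where $Y$ is a normal form with last row $y$. Suppose that $y\otimes x$ lies in the horizontal component of a normal form with two rows and no row $0$. Then $Y\otimes x$ is a normal form.*

### 2.2. Operations in the symplectic case.

The crystal of $V$ is
$$1\xrightarrow{1}2\xrightarrow{2}\cdots\to n\xrightarrow{n}\bar n\to\cdots\xrightarrow{2}\bar2\xrightarrow{1}\bar1 .$$
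Rows are the subsets of this ordered alphabet, read as increasing words [KN]. A word is highest if and only if the weight of each of its prefixes is a partition.

A horizontal morphism is determined by its effect on highest elements. To apply it elsewhere, one exhausts the horizontal raising operations on the rows concerned, applies the morphism, and undoes the horizontal operations.

The highest rows are
$$[p,q]=\{1,\ldots,p,\ \bar p,\ldots,\overline{q+1}\},\qquad 0\le q\le p\le n.$$
This row has weight $\varpi_q$ and degree $2p-q$. We define $E_0[p,q]=[p-1,q]$ when $p>q$, which is the usual contraction of a column. The potentials for $E_0$ and $F_0$ are $p-q$ and $n-p$. Their difference is $n-(2p-q)$, as required.

In a highest pair of rows, the first row is some $[p,q]$. The second adds a vertical strip to the diagram of $\varpi_q$, giving columns of lengths $s,t$. It then removes a vertical strip, leaving columns of lengths $x,y$. So the highest pairs are
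$$[p,q]\otimes\{1,\ldots,t,\ q+1,\ldots,s,\ \bar s,\ldots,\overline{x+1},\ \bar t,\ldots,\overline{y+1}\},$$
where
$$0\le y\le t\le\min(q,x),\qquad \max(q,x)\le s\le n,\qquad q\le p\le n.\tag{2}$$
The horizontal weight of this pair is $\varpi_x+\varpi_y$.

Replace the parameters $p,q,s$ by
$$h=\max(p,s),\qquad z=p-s,\qquad c=p+s+t-q .$$
This change is invertible: $p=h-\max(-z,0)$, $s=h-\max(z,0)$ and $q=2h-|z|+t-c$. The inequalities $q\le\min(p,s)$ and $t\le q$ become $t\le c-h$ and $|z|\le2h-c$. The inequality $x\le s$ becomes $x\le h$ together with $z\le h-x$.

Hence for fixed $x,y,h,c$ with $0\le y$ and $x\le h\le n$, the conditions (2) describe a rectangle:
$$y\le t\le t_+:=\min(x,c-h),\qquad z_-:=c-2h\le z\le z_+:=\min(2h-c,h-x).\tag{3}$$

**2.2.1. Definition.** The horizontal morphism $E$ on $R\otimes R$ keeps $x,y,h,c$ fixed. If $z_+-z>t_+-t$, it increases $z$ by $1$. Otherwise it decreases $t$ by $1$ if $t>y$, and is undefined if $t=y$.

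On matrices, $E_i$ for $i\ge1$ applies $E$ to rows $i,i+1$, and $E_0$ acts on row $1$.

For instance, $(x,y,h,c)=(1,0,2,2)$ gives the single ladder
$$\emptyset\otimes\{1,2,\bar2\}\ \to\ \{1\}\otimes\{2,\bar2\}\ \to\ \{1,2\}\otimes\{\bar2\}\ \to\ \{1,2,\bar2\}\otimes\emptyset ,$$
after which $E_0$ leads to the normal form $\{1\}\otimes\emptyset$.

**2.2.2. Lemma.** *These operations form a vertical structure of type $\mathfrak{sp}_{2m}$. A horizontally highest pair of rows admits neither $E_0$ nor $E$ if and only if it is a normal form.*

*Proof.* The degrees $a,b$ of the two rows satisfy $a=z-t+c$ and $a+b=2c-x-y$. So $E$ increases $a$ and decreases $b$ by $1$.

The rule for $E$ is the tensor product rule for two ladders. The first has potentials $t-y$ and $t_+-t$, and the second has potentials $z_+-z$ and $z-z_-$. Thus $E$ is injective, and the potential for its inverse exceeds that for $E$ by
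$$(t_+-t)-(t-y)+(z-z_-)-(z_+-z).$$
From (3) one has $t_+-z_--z_+=x$. The expression therefore equals $2(z-t)+x+y=a-b$. With lemma 1.1.2, this proves the first statement.

The operation $E_0$ is undefined exactly when $p=q$. In that case $h=s$ and $z\le0$, while $t=c-h=t_+$ and $z_+=h-x\ge0$. Then $E$ is undefined exactly when $z=z_+$ and $t=y$. This means $p=q=s=x$ and $t=y$, so that the pair is $u_x\otimes u_y$. □

### 2.3. Operations in the orthogonal case.

Here we make some choices on at most three rows, and use them for all $m\ge2$.

By (H) and lemma 1.2.1, applied to the Cartan subalgebra, we can choose a regular structure $E_0,E_1$ of type $\mathfrak{so}_4$ on $R\otimes R$. Acting on the first two factors of $R^{\otimes3}$, these operations form a regular structure for a Levi subalgebra of $\mathfrak{so}_6$. We extend it to type $\mathfrak{so}_6$, and call the new operation $E'$.

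In the same way we choose a regular structure $E_0^{\mathbb S}$ of type $\mathfrak{so}_3$ on $\mathbb S\otimes R$. We extend it by an operation $E_1^{\mathbb S}$ to type $\mathfrak{so}_5$ on $\mathbb S\otimes R\otimes R$.

**2.3.1. Definition.** For $2\le i<m$, the operation $E_i$ applies $E'$ to rows $i-1,i,i+1$.

* If $\mathfrak h=\mathfrak{so}_{2m+1}$, the operations with indices $0$ and $1$ are $E_0^{\mathbb S}$ and $E_1^{\mathbb S}$, acting on the initial rows.
* If $\mathfrak h=\mathfrak{so}_{2m}$, they are $E_0$ and $E_1$, acting on rows $1,2$. In this case we admit one more raising operation $\tau$. It is defined when $k_1>N/2$, and applies the unique isomorphism $R_{k_1}\to R_{N-k_1}$ to row $1$.

The operation $\tau$ accounts for the fact that the group dual to $\mathfrak{so}_N$ is $O_{2m}$ or its double cover, which is disconnected. Each $E_i$ inherits its ladders from a regular structure. By lemma 1.1.2 we therefore have a vertical structure of type $\mathfrak h$, and $\tau$ is a horizontal morphism.

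### 2.4. The decomposition theorem.

**2.4.1. Lemma.** *Let $m\ge2$. For the operations of §2.2 or §2.3, a matrix that admits no raising operation in either direction is a normal form.*

*Proof.* Let $M$ be such a matrix, with rows $x_i$, and let $M_i$ be its part up to row $i$. Every $M_i$ is horizontally highest. The part $M_2$ is a normal form. This follows from lemma 2.2.2 in the symplectic case, and otherwise from lemma 2.1.2, since $\tau$ does not apply.

Suppose that $M_i$ is a normal form, with $2\le i<m$. By lemma 2.1.3 it suffices to show that $x_i\otimes x_{i+1}$ lies in the horizontal component of a normal form.

In the symplectic case $x_i=u_{k_i}$ does not admit $E_0$, and the pair does not admit $E$. The same then holds for the highest element of its component, which is a normal form by lemma 2.2.2.

In the orthogonal case $x_{i-1}\otimes x_i$ is a normal form, so by lemma 2.1.2 it admits neither operation of the structure of type $\mathfrak{so}_4$. Moreover $x_{i-1}\otimes x_i\otimes x_{i+1}$ does not admit $E'$. This triple is therefore vertically highest for the regular structure of type $\mathfrak{so}_6$. By lemma 2.1.2, the highest element of its horizontal component is a top matrix $y_1\otimes y_2\otimes y_3$. Then $y_2\otimes y_3$ is a normal form, and its component contains $x_i\otimes x_{i+1}$. □

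The passage from this lemma to the theorem follows the argument of [vL, §3.1].

**2.4.2. Theorem.** (decomposition theorem for types $B$, $C$ and $D$) *Let $(\mathfrak g,\mathfrak h)$ be any of the pairs of §2.1, with $m\ge2$. The vertical operations defined above commute with the horizontal ones. Each involves at most two adjacent rows in the symplectic case, and at most three in the orthogonal case.*

*Exhausting the vertical raising operations on a matrix $M$ gives a matrix $P$, and exhausting the horizontal ones gives a matrix $Q$, both independent of all choices. Exhausting both kinds gives a normal form $Z$. The map $M\mapsto(P,Q)$ is a bijection from the set of all matrices to*
$$\bigsqcup_Z\mathcal P_Z\times\mathcal Q_Z ,$$
*where $Z$ runs over the normal forms, and $\mathcal P_Z$ and $\mathcal Q_Z$ are the horizontal and vertical components of $Z$. Horizontal operations act on $P$ only, and vertical ones on $Q$ only.*

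*The crystal $\mathcal P_Z$ is $B(\operatorname{wt}Z)$. The character of $\mathcal Q_Z$ is that of the irreducible $\mathfrak h$-module whose highest weight is the vertical weight of $Z$. If $\mathfrak h=\mathfrak{so}_{2m}$ and $k_1<N/2$, the character of the conjugate module under $O_{2m}$ must be added.*

*Proof.* The matrix $Q$ is the highest element of the horizontal component of $M$; let $\lambda$ be its weight. Every vertical raising operation decreases $\sum_i ik_i$, so any sequence of them terminates. Such a sequence maps the component of $M$ isomorphically onto another horizontal component.

If the sequence is exhaustive, the highest element of that new component admits no raising operation at all. By lemma 2.4.1 it is a normal form, hence the unique normal form $Z$ of weight $\lambda$. So $P$ is the image of $M$ under the unique isomorphism from its component to $\mathcal P_Z$, whichever sequence was used.

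The same argument shows that all horizontally highest matrices of weight $\lambda$ lie in the vertical component of $Z$. Thus $\mathcal Q_Z$ is the set $\mathcal Q_\lambda$ of §1.2, and our map is the product decomposition given there. The characters are read off from (H). □

**2.4.3. Proposition.** *In the orthogonal case with $m\ge3$, lemma 2.4.1 fails for every vertical structure whose operations each involve only two adjacent rows.*

*Proof.* Let $u=u_1$, and let $u\otimes y$ be the one-element component of $R_1\otimes R_1$. Consider $u\otimes u\otimes y$, followed by empty rows, and preceded by $u_{\mathbb S}$ if there is a row $0$. This matrix is horizontally highest, and is not a normal form.

The weight $2\epsilon_1$ of its rows $1,2$ occurs neither in $R_2\otimes R_0$ nor in $R_0\otimes R_0$. Likewise the weight of $u_{\mathbb S}\otimes u$ does not occur in $\mathbb S\otimes R_0$. So $E_1$ and $E_0$ do not apply. Since $\Lambda^2V$ has no trivial summand, $E_2$ does not apply either. The remaining raising operations are excluded by the degrees of the rows. □

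## 3. Regular double crystals.

### 3.1. The reach of a regular structure.

We return to arbitrary $\mathfrak g$ and $V$, and to both the binary and the integral case. Vertical structures in this section are of type $\mathfrak{gl}_m$.

**3.1.1. Theorem.** (reach theorem) *Let $V$ be a faithful irreducible finite dimensional module of a semisimple Lie algebra $\mathfrak g$. The following holds for binary as well as for integral matrices.*

1. *If $\mathfrak g=\mathfrak{sl}_n$ and $V$ is $\mathbb C^n$ or its dual, then for every $m$ there is exactly one vertical structure of reach $0$. It is the regular structure of* [vL].
2. *In every other case, a regular vertical structure of reach $r$ exists if and only if $m\le2r+2$.*

So outside case (1) the least possible reach is $\lceil m/2\rceil-1$. In particular, the structures of §2 are not regular for $\mathfrak{sp}_{2n}\times\mathfrak{sp}_{2m}$ with $n\ge2$ and $m\ge3$, nor for $\mathfrak{so}_N\times\mathfrak{so}_{2m}$ with $m\ge5$. No other choice of operations on as few rows would make them regular.

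*Proof of* (1), *and of existence in* (2). In case (1), existence is shown in [vL]; the dual module is covered by the diagram automorphism. By Pieri's rule each $R_a\otimes R_b$ is multiplicity free. Fix $a+b$ and a horizontal highest weight. Any two ladders of highest elements would contain elements with the same central value of $(a,b)$, so there is only one ladder. This determines each $E_i$.

Now let $V$ be arbitrary and $2\le m\le2r+2$. Write $m=m_1+m_2$ with $1\le m_1,m_2\le r+1$. By lemma 1.2.1, choose regular structures on the first $m_1$ rows and on the last $m_2$ rows. Together they form a regular structure of type $\mathfrak{gl}_{m_1}\times\mathfrak{gl}_{m_2}$, which the same lemma extends by an operation $E_{m_1}$. All rows are within reach of $E_{m_1}$, and each other operation involves only its own block. □

The rest of this section proves non-existence.

### 3.2. Separating rows.

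**3.2.1. Lemma.** *If a regular structure of reach $r$ exists for some $m\ge2r+3$, then one of reach $0$ exists for $m=3$.*

*Proof.* Put $(p_1,p_2,p_3)=(1,\,r+2,\,2r+3)$. Let $\mathcal Y$ be the set of matrices whose rows other than these three are empty. Horizontally it is isomorphic to $R^{\otimes3}$.

In each vertical component, $\mathcal Y$ corresponds to the tableaux with entries in $\{p_1,p_2,p_3\}$. Renaming these entries $1,2,3$ makes $\mathcal Y$ a regular $\mathfrak{gl}_3$-crystal, with raising operations $\tilde E_1,\tilde E_2$.

On a tableau without entries $l$, exhausting $E_l$ changes all entries $l+1$ into $l$. Similarly, on a tableau without entries $l+1$, exhausting $F_l$ changes all entries $l$ into $l+1$. Hence $\tilde E_a$ can be computed in three steps:

* exhaust $E_l$ for $l=p_{a+1}-1,\ldots,p_a+1$, in this order;
* apply $E_{p_a}$;
* exhaust $F_l$ for $l=p_a+1,\ldots,p_{a+1}-1$, in this order.

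This shows that $\tilde E_a$ is a horizontal morphism. For $a=1$ only indices $l\le r+1$ occur, so row $p_3$ is not involved. For $a=2$ only indices $l\ge r+2$ occur, so row $p_1$ is not involved. The new structure thus has reach $0$. □

### 3.3. Words and standard tableaux.

Suppose that $R^{\otimes k}$ has a regular structure of reach $0$. A *word* is a matrix all of whose rows have degree $1$. In its vertical component, a word $w$ corresponds to a standard tableau. Let $T(w)$ be that tableau in the integral case, and its transpose in the binary case.

**3.3.1. Lemma.**

1. *For a standard tableau $T$ of shape $\nu$, the words with $T(w)=T$ form a union of horizontal components, with the character of $S_\nu V$.*
2. *For $a<b$, the operations $E_a,\ldots,E_{b-1}$ define a regular structure of reach $0$ on rows $a,\ldots,b$ alone. For that structure, $T(w_a\cdots w_b)$ is obtained by rectifying and renumbering the part of $T(w)$ with entries $a,\ldots,b$.*

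*Proof.* The vertically highest matrices of vertical weight $\mu$ form a union of horizontal components, whose character is the coefficient of $s_\mu$ in formula (1). A fixed sequence of vertical lowering operations maps them isomorphically to the matrices corresponding to a given tableau of shape $\mu$. This proves the first part.

For the second, the structure on the interval is obtained by taking all other rows empty. The claim then follows because jeu de taquin commutes with crystal operations and, for standard tableaux, with transposition. □

**3.3.2. Proposition.** *If $S^2V$ is reducible, there is no regular structure of reach $0$ for $m=3$.*

*Proof.* Let $V=V(\omega)$, and let $u$ be the highest element of $R_1$. Write $S^2V=V(2\omega)\oplus I$. Among the highest weights $2\omega-\beta$ of $I$, choose one with $\beta$ of minimal height, and let $d\ge1$ be its multiplicity.

By Kostant's theorem [Kum, §10.1], the kernel of the map $S(V)\to\bigoplus_kV(k\omega)$ is generated by $I$. So $S^3V=V(3\omega)\oplus V\cdot I$. By the choice of $\beta$, the weight space of $V\otimes I$ for $3\omega-\beta$ has dimension $d$. Hence $V(3\omega-\beta)$ occurs at most $d$ times in $S^3V$.

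Suppose that a structure exists. For $i=1,2$, let $\Sigma_i$ be the set of words of length $2$ whose tableau for $E_i$ has a single row. It has the character of $S^2V$. So it contains the component of $u\otimes u$, as well as $d$ highest elements $u\otimes y$ of weight $2\omega-\beta$.

The component of $u\otimes u$ contains $y\otimes u$ for every $y\in R_1$. Indeed, on such a product $f_j$ acts on the first factor whenever it can.

By lemma 3.3.1, the words $w_1w_2w_3$ with $w_1w_2\in\Sigma_1$ and $w_2w_3\in\Sigma_2$ have the character of $S^3V$. But they include the $2d$ distinct highest elements
$$u\otimes y\otimes u\quad(u\otimes y\in\Sigma_1),\qquad u\otimes u\otimes y\quad(u\otimes y\in\Sigma_2),$$
where $y$ has weight $\omega-\beta$. All of these have weight $3\omega-\beta$, which is a contradiction. □

The cases that remain are given by the following classical fact, whose short proof we recall in §4.

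**3.3.3. Lemma.** *If $S^2V$ is irreducible, then $V$ is the defining module of $\mathfrak{sl}_n$, its dual, or the defining module of $\mathfrak{sp}_{2n}$.*

In the symplectic case we shall use a word of length $6$. We first show that a structure on three rows would provide one on six.

**3.3.4. Lemma.** *Suppose that every $R_k$ is multiplicity free, and that a regular structure of reach $0$ exists for $m=3$. Then for every $m$ there is one in which all $E_i$ are given by the same map $E$ on two rows.*

*Proof.* Write $E_1=E\otimes1$ and $E_2=1\otimes\hat E$. For a matrix with empty third row, let $\theta$ be the result of exhausting $F_2$ and then $F_1$. On tableaux, $\theta$ increases all entries by $1$, so $\theta E_1=E_2\theta$.

On matrices, each of the two exhaustions moves one row across an empty row, and applies to it some automorphism of $R_k$. As $R_k$ is multiplicity free, this automorphism is the identity. So $\theta(x\otimes y\otimes\emptyset)=\emptyset\otimes x\otimes y$, whence $\hat E=E$.

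Now let $E$ act on each pair of adjacent rows of $R^{\otimes m}$. Two neighbouring operations define a regular crystal by hypothesis. Two other operations act on disjoint sets of rows, and define products of ladders. A finite crystal whose restrictions to all pairs of indices are regular is itself regular [KMN, proposition 2.4.4]. We apply this in each total degree. □

**3.3.5. Proposition.** *For the defining module of $\mathfrak{sp}_{2n}$ with $n\ge2$, there is no regular structure of reach $0$ for $m=3$.*

*Proof.* The modules $\Lambda^kV$ and $S^kV$ are multiplicity free. So if such a structure existed, lemma 3.3.4 would give one for $m=6$. In the alphabet of §2.2, consider
$$w=1\,1\,2\,2\,\bar2\,2 .$$
It is horizontally highest, of weight $\lambda=2\epsilon_1+2\epsilon_2$. We compute $T(w)$, writing tableaux row by row.

The only highest words of length $4$ and weight $\lambda$ are $1122$ and $1212$. The module $S_{(2,2)}V$ contains $V(\lambda)$, and there are two standard tableaux of shape $(2,2)$. By lemma 3.3.1, these are the tableaux of the two words. Since $2\epsilon_1$ is not a weight of $\Lambda^2V$, the tableau $T(11)$ has a single row. Therefore $T(1122)=12/34$.

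The operations $f_2,\ldots,f_n,\ldots,f_2$ all act on the third letter of $1122$, and transform it into $11\bar22$. Then $f_1^2$ gives $22\bar22$. Hence also $T(22\bar22)=12/34$.

It follows that the entries $1,\ldots,4$ of $T(w)$ form $12/34$, and that its entries $3,\ldots,6$ rectify to $34/56$. Rectification preserves descents, so $5$ lies in a lower row than $4$. It thus begins the third row, and $6$ lies no lower. This leaves the possibilities $126/34/5$ and $12/34/56$. In the former, the entries $3,\ldots,6$ have reading word $5346$ and rectify to $346/5$, which is excluded.

So $T(w)$ has shape $(2,2,2)$, and by lemma 3.3.1 the module $V(\lambda)$ occurs in $S_{(2,2,2)}V$. We show that it does not.

For $n=2$ one has $S_{(2,2,2)}V\cong S^2V=V(2\epsilon_1)$. For $n\ge3$ we use Littlewood's rule [Lit]: if $\nu$ has at most $n$ parts, the multiplicity of $V(\lambda)$ in $S_\nu V$ is $\sum_\kappa c^\nu_{\lambda\kappa}$, summed over the partitions $\kappa$ with columns of even length. Here this gives $c^{(2,2,2)}_{(2,2),(1,1)}=0$. □

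*Proof of non-existence in theorem 3.1.1.* By lemma 3.2.1 it suffices to exclude reach $0$ for $m=3$. Proposition 3.3.2 does so when $S^2V$ is reducible. Otherwise, since $\mathfrak{sp}_2=\mathfrak{sl}_2$, lemma 3.3.3 leaves only case (1) of the theorem and the case of proposition 3.3.5. □

## 4. Remaining proofs.

*Proof of lemma 2.1.3.* By the diagram automorphism we may assume that $Y$ is not a mirror image, so that $y=u_k$ with $k\le n$. The first row of the two-row normal form is the highest element of the component of $y$, which is $y$ itself. That normal form is therefore $u_k\otimes u_{k'}$ with $k'\le k$, and we must show that $x=u_{k'}$.

There is a sequence of operations $f_j$ leading from $u_k\otimes u_{k'}$ to $u_k\otimes x$, and all of them act on the second factor. We claim that all their indices are less than $k$.

If not, let $j\ge k$ be the first offending index, and let $x'$ be the second factor at that moment. The weight of $x'$ differs from $\varpi_{k'}$ by a combination of the $\alpha_l$ with $l<k$. So this weight lies in the span of $\epsilon_1,\ldots,\epsilon_k$, and $\varepsilon_j(x')=0$.

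Since $f_j$ acts on the second factor, $\langle\varpi_k,\alpha_j^\vee\rangle=\varphi_j(u_k)=0$. For $j\ge k$, this means that $\alpha_j$ involves none of $\epsilon_1,\ldots,\epsilon_k$; in type $D$ it excludes in particular $j=n$ when $k=n-1$. But then
$$\varphi_j(x')=\varepsilon_j(x')+\langle\operatorname{wt}x',\alpha_j^\vee\rangle=0,$$
so $f_j$ cannot act on $x'$. This proves the claim.

If $x\ne u_{k'}$, the last operation of the sequence shows that $\varepsilon_j(x)>0$ for some $j<k$. The degrees of the rows of $Y$ all lie between $k$ and $n$, so the first $k$ coordinates of $\operatorname{wt}Y$ are equal. Thus $\langle\operatorname{wt}Y,\alpha_j^\vee\rangle=0$, and $Y\otimes x$ is not highest, contrary to the hypothesis. □

*Proof of lemma 3.3.3.* Let $v_+,v_-$ be highest and lowest weight vectors of $V$, of weights $\omega$ and $-\omega^*$. The split Casimir operator $\Omega=\sum_a x_a\otimes x^a$ acts on the irreducible module $S^2V$ by a scalar. Evaluating it at $v_+\otimes v_+$ shows that this scalar is $(\omega,\omega)$.

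If $\omega+\omega^*$ were not a root, only the Cartan part of $\Omega$ would contribute to the coefficient of $v_+\otimes v_-$ in $\Omega(v_+\otimes v_-+v_-\otimes v_+)$. That coefficient would then be $-(\omega,\omega^*)$, which differs from $(\omega,\omega)$. So $\omega+\omega^*$ is a root, and since $V$ is faithful, $\mathfrak g$ is simple.

The only dominant roots that are not fundamental weights are $\omega_1+\omega_{n-1}$ for $\mathfrak{sl}_n$ and $2\omega_1$ for $\mathfrak{sp}_{2n}$, where we count $\mathfrak{so}_5$ as $\mathfrak{sp}_4$. As $\omega$ and $\omega^*$ are both nonzero and dominant, the lemma follows. □

## Conclusion.

In type $A$ the operations on matrices are local, they satisfy the decomposition theorem, and they form regular crystals. For binary matrices, the first two properties survive together in all classical types. For both kinds of matrices, the last two survive together in all types. All three hold, for arbitrarily many rows, only for the defining representations of type $A$.

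Some questions remain. Our orthogonal operations depend on finitely many choices made on three rows, and we have no closed formula for them like that of definition 2.2.1. For integral matrices outside type $A$ we have constructed only the regular structures of theorem 3.1.1. Finally, that theorem assumes that the horizontal crystal is the tensor product of the rows. It does not decide whether a regular double crystal can be local in both directions without being a tensor product in either.

## References.

[Ass] S. Assaf, "A combinatorial realization of Schur–Weyl duality via crystal graphs and dual equivalence graphs", in *Proceedings of FPSAC 2008*.

[BS] G. Benkart and J. Stroomer, "Tableaux and insertion schemes for spinor representations of the orthogonal Lie algebra $so(2r+1,\mathbb C)$", *J. Combin. Theory Ser. A* **57** (1991), 211–237.

[DK] V. I. Danilov and G. A. Koshevoy, "Arrays and the combinatorics of Young tableaux", *Russian Math. Surveys* **60** (2005), 269–334.

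[GGL] T. Gerber, J. Guilhot and C. Lecouvey, "Generalised Howe duality and injectivity of induction: the symplectic case", arXiv:2110.04029.

[GL] T. Gerber and C. Lecouvey, "Duality and bicrystals on infinite binary matrices", *Ann. Inst. H. Poincaré D* **10** (2023), 715–779.

[Has] K. Hasegawa, "Spin module versions of Weyl's reciprocity theorem for classical Kac–Moody Lie algebras", *Publ. RIMS* **25** (1989), 741–828.

[HK] T. Heo and J.-H. Kwon, "Combinatorial Howe duality of symplectic type", arXiv:2008.05093.

[How] R. Howe, "Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond", *Israel Math. Conf. Proc.* **8** (1995), 1–182.

[Jag] J. Jagenteufel, "A Sundaram type bijection for $\mathrm{SO}(2k+1)$", arXiv:1902.03843.

[Kas] M. Kashiwara, "On crystal bases", *CMS Conf. Proc.* **16** (1995), 155–197.

[KMN] S.-J. Kang, M. Kashiwara, K. Misra, T. Miwa, T. Nakashima and A. Nakayashiki, "Affine crystals and vertex models", *Internat. J. Modern Phys. A* **7**, Suppl. 1A (1992), 449–484.

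[KN] M. Kashiwara and T. Nakashima, "Crystal graphs for representations of the $q$-analogue of classical Lie algebras", *J. Algebra* **165** (1994), 295–345.

[Kum] S. Kumar, *Kac–Moody groups, their flag varieties and representation theory*, Progr. Math. 204, Birkhäuser, 2002.

[Las] A. Lascoux, "Double crystal graphs", in *Studies in memory of Issai Schur*, Progr. Math. 210, Birkhäuser, 2003, 95–114.

[Lec] C. Lecouvey, "Schensted-type correspondence, plactic monoid and jeu de taquin for type $C_n$", *J. Algebra* **247** (2002), 295–331.

[Lee] S. J. Lee, "Crystal structure on King tableaux and semistandard oscillating tableaux", arXiv:1910.04459.

[Lit] D. E. Littlewood, "On invariant theory under restricted groups", *Philos. Trans. Roy. Soc. London A* **239** (1944), 387–417.

[RSW] M. Rubey, B. Sagan and B. Westbury, "Descent sets for symplectic groups", arXiv:1303.5850.

[She] J. Sheats, "A symplectic jeu de taquin bijection between the tableaux of King and of De Concini", *Trans. Amer. Math. Soc.* **351** (1999), 3569–3607.

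[Ter] I. Terada, "A Robinson–Schensted-type correspondence for a dual pair on spinors", *J. Combin. Theory Ser. A* **63** (1993), 90–109.

[vL] M. A. A. van Leeuwen, "Double crystals of binary and integral matrices", arXiv:math/0605420.
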